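\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{The weight filtrations of generalized Kummer schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Gulbrandsen--Shen formula for the Euler characteristics of the generalized Kummer schemes of $A\times Y$ to Morse inequalities for their mixed Hodge numbers, in which partitions are counted by size and height. Consequently, the singular projective ones never have pure cohomology, and their total Betti numbers grow at least exponentially. The inequalities are equalities for at most four points, where we obtain all Betti numbers, but not in general.
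\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex. Fix an abelian variety $A$ of dimension $g\geq 1$ and a smooth quasi-projective variety $Y$. Put $X=A\times Y$ and $d=\dim X$. Adding up the $A$-coordinates of a subscheme gives a morphism $\sigma:\Hilb^n(X)\to A$, and the \textit{generalized Kummer scheme} is
\[
K_n(X):=\sigma^{-1}(0).
\]
It is smooth exactly when $d\leq 2$ or $n\leq 3$. Extending a conjecture of Gulbrandsen \cite{Gul2}, Shen \cite{Sh} proved that
\begin{equation}\label{shen}
\exp\Big(\sum_{n\geq 1}\frac{\chi(K_n(X))}{n^{2g}}\,t^n\Big)=\Big(\sum_{\pi}t^{|\pi|}\Big)^{\chi(Y)},
\end{equation}
where $\pi$ runs through the $d$-dimensional partitions, that is, the finite order ideals of $\N^d$.

We refine both sides of \eqref{shen}. On the right, let the \textit{height} $h(\pi)$ be the number of boxes of $\pi$ on the last axis. Define integers $w_{n,p}$, depending on $d$, by
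\begin{equation}\label{w}
\prod_{n\geq1,\ p\geq 0}\big(1-t^ns^{p+1}\big)^{(-1)^{p+1}w_{n,p}}=\sum_{\pi}t^{|\pi|}s^{h(\pi)},
\end{equation}
and put $w_n(z)=\sum_p w_{n,p}z^p$. On the left, say that a class of Hodge type $(a,b)$ in $H^i_c(V)$ has \textit{defect} $i-a-b\geq 0$, and put
\[
\Phi(V)=\sum_{i,a,b}h^{a,b}\big(H^i_c(V)\big)\,u^{a-b}z^{i-a-b}.
\]
This is the total Betti number at $u=z=1$ and the Euler characteristic at $u=z=-1$. It is not additive under cut-and-paste.

The group $A[n]$ acts on $K_n(X)$ by translation. For a character $\kappa$ of $A[n]$, we write $H^i_c(-)_\kappa$ for the eigenspace in complex cohomology and $\Phi_\kappa$ for its contribution to $\Phi$. We call $\kappa$ \textit{primitive} if it has order $n$.

\begin{thm}\label{main}
The integers $w_{n,p}$ are nonnegative. For every $n\geq1$ and every primitive character $\kappa$,
\[
\Phi_\kappa\big(K_n(A\times Y)\big)=\Phi(Y)\cdot w_n(z)+(1+z)\,Q(u,z),
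\]
where $Q\in\mathbb{Z}[u^{\pm1},z]$ has nonnegative coefficients.
\end{thm}

Setting $u=z=-1$ gives a statement equivalent to \eqref{shen}; see Remark \ref{euler}.

Other proofs of \eqref{shen} are due to Gulbrandsen--Ricolfi \cite{GR}, Morrison--Shen \cite{MS} and Oberdieck--Shen \cite{OS}. The closest earlier refinement is \cite[Theorem 3.4]{MS}, which expresses the class of $K_n(X)$ in the Grothendieck ring of Hodge structures through punctual Hilbert schemes. In particular it computes the \textit{weight polynomial}
\[
b^{\mathrm{wt}}(V;v)=\sum_{i,a,b}(-1)^{i-a-b}h^{a,b}\big(H^i_c(V)\big)\,v^{a+b}
\]
of $K_n(X)$. For a smooth projective variety this is the Poincar\'e polynomial $b(V;v)$, and for an abelian surface one recovers the result of G\"ottsche and Soergel \cite{GS}. Theorem \ref{main} concerns the cohomology groups before the cancellation in this alternating sum.

When $d=2$, we have $w_n(z)=1$. When $d=3$, MacMahon's enumeration of plane partitions of bounded height turns the right side of \eqref{w} into
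\[
(1-s)\sum_{h\geq0}s^h\prod_{k\geq1}(1-t^k)^{-\min(k,h)}.
\]
The polynomials $w_n(z)$ then begin with
\[
1,\quad 2,\quad 3,\quad 5+z,\quad 7+2z,\quad 11+5z,\quad 15+10z+2z^2,
\]
while \eqref{shen} sees only $w_n(-1)=n$.

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $Y$ be projective. The following are equivalent: $K_n(X)$ is smooth; its cohomology is pure; its weight polynomial equals its Poincar\'e polynomial.
\item If $d\geq 3$, the total Betti number of $K_n(X)$ exceeds $1.3^n$ for all large $n$.
\end{enumerate}
\end{cor}

By contrast, for $d=3$ the Euler characteristic grows polynomially in $n$. Part (1) also differs from the case of Quot schemes of points on projective surfaces, which have pure cohomology even when they are singular \cite{JKMRS}.

It is natural to ask whether $Q$ always vanishes. The next theorem shows that it does in the first singular case but not in general. It also gives exact Hodge numbers in low degrees.

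\begin{thm}\label{second}
\begin{enumerate}
\item If $d\leq2$ or $n\leq4$, then $Q=0$. If $Y$ is projective, then
\[
b(K_4(X);v)=b^{\mathrm{wt}}(K_4(X);v)+(16^g-4^g)(v^4+v^5)\,b\big(Y\times\mathrm{Gr}(2,d-1);v\big).
\]
\item If $Y$ is a point and both $g$ and $n$ are large enough, then $Q\neq0$.
\item Define integers $m_{n,p,j}$ by
\[
\prod_{n,p,j}\big(1-t^ns^{p+1}\LL^j\big)^{(-1)^{p+1}m_{n,p,j}}=1+s\sum_{k\geq2}\frac{t^k\,\LL^{k-1}}{(1-\LL)\cdots(1-\LL^{k-1})}.
\]
For $n\geq 2$, $\kappa$ primitive and $i\leq2(g-n+1)$, the space $H^i(K_n(A))_\kappa$ has only Hodge types $(j,j)$, and $h^{j,j}=m_{n,\,i-2j,\,j}$.
\end{enumerate}
\end{thm}

For an abelian threefold $A$, part (1) gives the Betti numbers $b_0,\dots,b_{18}$ of $K_4(A)$:
\begin{gather*}
1,\ 0,\ 16,\ 26,\ 167,\ 4454,\ 6327,\ 2146,\ 8753,\ 3964,\\
12849,\ 2146,\ 6327,\ 422,\ 231,\ 26,\ 16,\ 0,\ 1.
\end{gather*}
We do not determine $Q$, or all the Betti numbers, when $d\geq3$ and $n\geq5$.

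\medskip
The argument has three steps. The first two lift to cohomology the strategy of \cite{Sh}, which builds on \cite{Gul1}.\\
{\bf Step 1.} Deform $A$ to a product $E\times B$, with $E$ an elliptic curve and $\kappa$ a character of $E[n]$.\\
{\bf Step 2.} Reduce to subschemes supported on one copy of $E$. These carry a torus action, whose fixed locus is governed by a Koszul algebra of partitions.\\
{\bf Step 3.} Study the error term $Q$.

\section{The geometry of the translation action}
Let $\Sigma(X)\subset\Sym^n(X)$ be the locus of cycles whose $A$-coordinates add up to $0$, and let $\rho:K_n(X)\to\Sigma(X)$ be the Hilbert--Chow morphism. For a partition $\alpha=(n_1,\dots,n_l)$ of $n$, consider the group
\[
G_\alpha=\Big\{(a_1,\dots,a_l)\in A^l\ \Big|\ \sum n_ia_i=0\Big\}.
\]
It contains $A[n]$ diagonally. Let $G^\circ_\alpha$ be the open subset where the $a_i$ are distinct.

\begin{lem}\label{vanish}
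Let $\kappa$ be primitive.
\begin{enumerate}
\item If $l\geq2$ and $G_\alpha$ acts on a variety $V$, then $H^*_c(V)_\kappa=0$.
\item For every $\alpha$, the space $H^*_c(G^\circ_\alpha)_\kappa$ has Hodge type $(0,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=\gcd(n_i)$. As in \cite{GS}, the map $(a_i)\mapsto\sum(n_i/m)a_i$ identifies the component group of $G_\alpha$ with $A[m]$. The identity component acts trivially on cohomology, so only characters of order dividing $m$ occur. If $l\geq2$, then $m<n$, which proves (1).

For $l=1$ the set $G_\alpha$ is finite. For $l\geq2$ we have $H^*(G_\alpha)_\kappa=0$, and $G_\alpha\setminus G_\alpha^\circ$ is stratified by varieties $G^\circ_\beta$ with fewer parts. Thus (2) follows by induction on $l$.
\end{proof}

By an \textit{algebra} we mean a $\Q$-algebra $R=\bigoplus_{k\geq0}R_k$ with $R_0=\Q$, which is commutative up to the signs coming from a possible second, homological grading. We call $k$ the \textit{size}. Each bigraded piece is assumed finite-dimensional, and duals are graded duals. The following is the usual commutative factorization construction; compare \cite{BD}.

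\begin{definition}
Let $M$ be a complex manifold. The sets $\prod_i\Sym^{n_i}(D_i)$, for disjoint coordinate balls $D_i\subset M$ and $\sum n_i=n$, form a basis of $\Sym^n(M)$. Assign to such a set the space $(\bigotimes_iR_{n_i})^\vee$, with restriction maps dual to multiplication. We denote the associated sheaf by $\F_R$.
\end{definition}

The stalk of $\F_R$ at $\sum n_i[x_i]$ is $(\bigotimes_iR_{n_i})^\vee$. Let $\nu_\alpha:M^l\to\Sym^n(M)$ send $(x_i)$ to $\sum n_i[x_i]$, and let $S_\alpha$ be the group permuting equal parts of $\alpha$. For a free algebra $R=\Sym(U)$, comparison on the basic open sets gives
\begin{equation}\label{free}
\F_{\Sym(U)}=\bigoplus_\alpha\big(\nu_{\alpha*}\Q\otimes U_{n_1}^\vee\otimes\cdots\otimes U_{n_l}^\vee\big)^{S_\alpha}.
\end{equation}

Let $H_k\subset\Hilb^k(\C^d)$ be the punctual Hilbert scheme. By scaling, it has the same homology as the Hilbert scheme of $\C^d$ or of a ball. The space of holomorphic embeddings of a given number of disjoint balls into a ball is connected. So disjoint union of subschemes makes
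\[
\HH=\bigoplus_kH_*(H_k,\Q)
\]
an algebra, and we have, equivariantly for $A[n]$,
\begin{equation}\label{HC}
\bigoplus_qR^q\rho_*\Q=\F_\HH|_{\Sigma(X)}.
\end{equation}

\section{Step 1}
\begin{prop}\label{deform}
For fixed $Y$, $n$ and $i$, the Hodge numbers of $H^i_c(K_n(A\times Y))_\kappa$ depend only on $g$ and on the order of $\kappa$.
\end{prop}
\begin{proof}
Let $\mathcal A\to S$ be a projective abelian scheme over a smooth connected variety, with $\mathcal A[n]$ constant. Choose a projective compactification $\overline Y$. The relative Kummer schemes for $Y$ and $\overline Y$ give an open immersion $\mathcal K\subset\overline{\mathcal K}$, with $\overline{\mathcal K}$ proper over $S$.

A point of $\overline{\mathcal K}$ determines a cycle $\sum n_i[a_i]$ on a fiber of $\mathcal A$. Extend the $a_i$ to local holomorphic sections with $\sum n_ia_i=0$. Trivialize the relative Lie algebra, and use exponential coordinates centered on these sections. In these coordinates $\sigma$ is the linear sum map, independently of the point of $S$. So the pair $(\overline{\mathcal K},\mathcal K)$ is analytically locally a product with $S$.

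By properness, the groups $H^i_c(\mathcal K_s)$ form a local system. It underlies a mixed Hodge module, hence a variation of mixed Hodge structure \cite{Sa}. The Hodge numbers of its eigenspaces are therefore constant.

The moduli space of abelian varieties with a polarization of given type is connected and contains products of elliptic curves. Adding level structures, we may thus deform $A$ to such a product, which is also principally polarized. The monodromy group $\mathrm{Sp}_{2g}(\mathbb Z/n)$ of principally polarized abelian varieties is transitive on the characters of a given order.
\end{proof}

\begin{remark}\label{euler}
Let $e_n$ be the Euler characteristic of $H^*_c(K_n(X))_\kappa$ for $\kappa$ primitive. If $\tau\in A[n]$ has order $m$, the $\tau$-invariant subschemes are pulled back from $A'\times Y$, where $A'=A/\langle\tau\rangle$. The isogeny $A'\to A$ induced by multiplication by $m$ has degree $m^{2g-1}$. So the fixed locus of $\tau$ consists of $m^{2g-1}$ copies of $K_{n/m}(A'\times Y)$.

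Since $\kappa$ is nontrivial on $A[m]$ for each divisor $m>1$ of $n$, its sum over the elements of order $m$ is the M\"obius function $\mu(m)$. The Lefschetz formula gives
\[
e_n=\sum_{m|n}\frac{\mu(m)}{m}\cdot\frac{\chi(K_{n/m}(X))}{(n/m)^{2g}}.
\]
Equivalently, the left side of \eqref{shen} is $\prod_n(1-t^n)^{-e_n}$. Putting $s=1$ in \eqref{w}, we see that \eqref{shen} is equivalent to $e_n=\chi(Y)w_n(-1)$ for all $n$.
\end{remark}

\section{Combinatorial relations}
Every algebra $R$ has a \textit{minimal model} $(\Sym(U),\partial)\to R$. This is a quasi-isomorphism from a free differential graded algebra on $U=\bigoplus U_{n,p}(R)$, where $n\geq1$ is the size, $p\geq0$, and $\partial$ lowers $p$ by one and has decomposable image. It is built by induction on the size and respects any further grading of $R$. The spaces $U_{*,0}$ and $U_{*,1}$ are the minimal generators and the minimal relations. Moreover, $\mathrm{Tor}^R(\Q,\Q)$ is free graded-commutative on $U$, with $U_{*,p}$ placed in degree $p+1$; see \cite[Sections 6 and 7]{Av}.

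Suppose that $R$ is Koszul for a further grading $h$, so that $\mathrm{Tor}_i^R(\Q,\Q)$ has $h$-degree $i$. Then $U_{*,p}$ has $h$-degree $p+1$. If $R$ has no odd elements, taking Euler characteristics yields
\begin{equation}\label{koszul}
\sum_{n,h}\dim R_{n,h}\,t^ns^h=\prod_{n,p}\big(1-t^ns^{p+1}\big)^{(-1)^{p+1}\dim U_{n,p}(R)}.
\end{equation}

Regard a $d$-dimensional partition as a finitely supported order-reversing function $\pi:\N^{d-1}\to\N$. These functions form a monoid $\Pi$ under addition. Both $|\pi|$ and $h(\pi)=\pi(0)$ are additive.

\begin{prop}\label{comb}
We have $w_{n,p}=\dim U_{n,p}(\Q[\Pi])\geq0$. If $d\geq3$, then $w_{n,1}>0$ for all $n\geq4$, and $w_n(1)>1.3^n$ for all large $n$.
\end{prop}
\begin{proof}
For a nonempty finite order ideal $\Omega\subset\N^{d-1}$, let $\Pi_\Omega$ consist of the functions supported on $\Omega$. Every summand of an element of $\Pi_\Omega$ lies in $\Pi_\Omega$. So the minimal model of $\Q[\Pi_\Omega]$ is the part of the $\Pi$-graded minimal model of $\Q[\Pi]$ with degrees in $\Pi_\Omega$.

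The algebra $\Q[\Pi_\Omega]$ is a Hibi ring \cite{Hi}. It is generated by elements $x_\lambda$ of height $1$, one for each nonempty order ideal $\lambda\subset\Omega$. The relations
\[
x_\lambda x_{\lambda'}=x_{\lambda\cap\lambda'}\,x_{\lambda\cup\lambda'}\qquad(\lambda,\lambda'\text{ incomparable})
\]
form a quadratic Gr\"obner basis, so the algebra is Koszul \cite{Fr}. Letting $\Omega$ grow and comparing \eqref{koszul} with \eqref{w} proves the first claim.

In particular $w_{n,1}$ counts the incomparable pairs $\{\lambda,\lambda'\}$ of total size $n$. For $d\geq3$ and $n\geq4$, segments of sizes $2$ and $n-2$ on two different axes form such a pair.

For the last claim, let $\Omega$ be the union of segments of sizes $2$ and $3$ on two different axes. Then $\Q[\Pi_\Omega]$ is defined by the maximal minors of a $2\times3$ matrix of variables of sizes $\left(\begin{smallmatrix}1&2&3\\2&3&4\end{smallmatrix}\right)$. By the Hilbert--Burch resolution, the factors of \eqref{koszul} with $p\geq1$ multiply to
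\[
1-s^2(t^4+t^5+t^6)+s^3(t^7+t^8).
\]
Write $w'_{n,p}\leq w_{n,p}$ for the exponents belonging to this ring. Setting $s=-1$ gives
\[
\prod_{n,\ p\text{ odd}}(1-t^n)^{-w'_{n,p}}\prod_{n,\ p\geq2\text{ even}}(1+t^n)^{w'_{n,p}}=\frac{1}{1-t^4-t^5-t^6-t^7-t^8}.
\]
The denominator has a unique root $1/\theta$ of smallest modulus. It is simple, positive and less than $0.76$, so $\theta>1.3$. The identity first shows that $\sum_{p\geq1}w'_{n,p}=O(\theta^n)$. Hence the coefficient of $t^n$ in the logarithm of the left side is $\sum_{p\geq1}w'_{n,p}+O(n\theta^{n/2})$. On the right this coefficient is asymptotic to $\theta^n/n$.
\end{proof}

\section{Step 2}
In this section $\kappa$ is primitive. Proposition \ref{deform} lets us take $A=E\times B$, with $E$ an elliptic curve and $\kappa$ trivial on $B[n]$. We also view $\kappa$ as a primitive character of $E[n]$. Let
\[
W\subset K_n(E\times\C^{d-1})
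\]
be the projective scheme of subschemes supported on $E\times\{0\}$; it is denoted $W^n_{d-1}$ in \cite{Sh}. It carries commuting actions of $E[n]$ and $\GL_{d-1}$. Let $T\subset\GL_{d-1}$ be the diagonal torus.

\begin{lem}\label{harrison}
For every algebra $R$ we have $H^p(\Sigma(E),\F_R)_\kappa\cong U_{n,p}(R)^\vee\otimes\C$.
\end{lem}
\begin{proof}
Apply the construction $\F$ to the minimal model. By the K\"unneth formula on stalks, we get a resolution $\F_R\to\F^\bullet$ whose terms are given by \eqref{free}. Now $\nu_\alpha^{-1}(\Sigma(E))$ is the group $G_\alpha$ for $E$. By Lemma \ref{vanish}(1), only $\alpha=(n)$ contributes to the $\kappa$-eigenspace. Since $G_{(n)}=E[n]$, the space $H^*(\Sigma(E),\F^p)_\kappa$ is $U_{n,p}^\vee\otimes\C$, placed in degree $0$. The differentials vanish because $\partial$ has decomposable image.
\end{proof}

\begin{lem}\label{fixed}
We have $\Phi_\kappa(W^T)=w_n(z)$.
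\end{lem}
\begin{proof}
A $T$-invariant ideal has the form $\bigoplus_{\omega\in\N^{d-1}}\mathcal O_E(-D_\omega)\,y^\omega$, where the effective divisors $D_\omega$ decrease with $\omega$. Taking multiplicities at each point identifies it with a formal sum $\sum\pi_i[x_i]$, where $\pi_i\in\Pi$. The labels add when points collide. (The same description is used for double nested Hilbert schemes in \cite{GLMRS}.)

So $W^T\to\Sigma(E)$ is finite, and the direct image of $\Q$ is $\F_{\Q[\Pi]}$. By Lemma \ref{harrison} and Proposition \ref{comb}, the space $H^p(W^T)_\kappa$ has dimension $w_{n,p}$. It has type $(0,0)$ by Lemma \ref{vanish}(2), since $W^T$ is stratified by finite quotients of the varieties $G_\alpha^\circ$.
\end{proof}

For a vector bundle $\mathcal V$ of rank $d-1$ and a $\GL_{d-1}$-variety $Z$, let $Z(\mathcal V)$ be the associated bundle with fiber $Z$.

\begin{lem}\label{bundle}
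Let $\mathcal V=\mathcal O_Y^{\,g-1}\oplus T_Y$. There is an isomorphism of mixed Hodge structures $H^*_c(K_n(X))_\kappa\cong H^*_c(W(\mathcal V))_\kappa$.
\end{lem}
\begin{proof}
The projection $K_n(X)\to\Sym^n(B\times Y)$ is proper and $E[n]$-invariant. On its fiber over a cycle of type $\alpha$, the group $G_\alpha\subset E^l$ acts by translating the $l$ pieces of a subscheme separately. By Lemma \ref{vanish}(1) and proper base change, the $\kappa$-eigenspace of $E[n]$ is unchanged if we restrict to the preimage of the small diagonal.

This preimage is $B[n]\times W'$, where $W'\to Y$ parametrizes the subschemes in $K_n(X)$ supported on one curve $E\times\{0\}\times\{y\}$. Taking $B[n]$-invariants leaves $H^*_c(W')_\kappa$.

Let $\mathcal P\to Y$ be the bundle of $n$-jets of coordinate systems on $B\times Y$ at the points $(0,y)$. Then $W'$ is the bundle with fiber $W$ associated with $\mathcal P$. The structure group of $\mathcal P$ is the semidirect product of $\GL_{d-1}$ and a unipotent group. Hence $\mathcal P/\GL_{d-1}\to Y$ is a bundle of affine spaces, over which $W'$ and $W(\mathcal V)$ become isomorphic. Pulling back along it changes both cohomologies by the same shift and Tate twist.
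\end{proof}

The torus $T$ does not act on $K_n(X)$. We will instead treat the Chern classes of $\mathcal V$ as parameters and move them. This combines Puppe's view of localization as a deformation \cite{Pu} with weights in equivariant cohomology, as in \cite{FW}.

Choose a smooth projective compactification $Y_0$ of $Y$ with simple normal crossing boundary. Let $Y_j$ be the disjoint union of the $j$-fold intersections of boundary components. Extend $\mathcal V$ to $Y_0$ using the logarithmic tangent bundle. Through its Chern classes, the spaces
\[
N^j=H^*(Y_j,\C)
\]
form a complex of modules over $\Lambda=\C[c_1,\dots,c_{d-1}]$. Its $j$-th cohomology is the defect $j$ part of $H^*_c(Y)$. Here and below, parts of given defect are taken in the associated graded of the weight filtration.

Using equivariant resolution of singularities in the construction of \cite[6.2]{De}, choose a hypercovering $Z_\bullet\to W$ by smooth projective varieties, equivariant for $\GL_{d-1}\times E[n]$. Put
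\[
C^p=H^*_{\GL_{d-1}}(Z_p)_\kappa.
\]
Smooth projective varieties are equivariantly formal, so $C$ is a complex of finitely generated free $\Lambda$-modules. Both $N$ and $C$ are bigraded by Hodge type $(a,b)$. The action of $\Lambda$ preserves $a-b$, and all dimensions and ranks below are counted with the factor $u^{a-b}$.

\begin{lem}\label{complex}
\begin{enumerate}
\item The space $H^p(N\otimes_\Lambda C)$ is the defect $p$ part of $H^*_c(K_n(X))_\kappa$.
\item Let $T'\subset T$ be a subtorus and put $\Lambda'=H^*(BT',\C)$. Then
\[
\sum_p\mathrm{rank}_{\Lambda'}H^p(\Lambda'\otimes_\Lambda C)\,z^p=\Phi_\kappa(W^{T'}).
\]
\end{enumerate}
\end{lem}
\begin{proof}
By the Leray--Hirsch theorem, $N^j\otimes_\Lambda C^p$ is the $\kappa$-eigenspace in the cohomology of the smooth proper variety $Z_p(\mathcal V|_{Y_j})$. Cohomological descent gives a spectral sequence of mixed Hodge structures \cite[8.1]{De} converging to $H^*_c(W(\mathcal V))_\kappa$, whose first page is the total complex $N\otimes_\Lambda C$. Its $q$-th row is pure of weight $q$. So it degenerates at the second page, and the column index is the defect. With Lemma \ref{bundle} this proves (1).

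In the same way, $H^p(\Lambda'\otimes_\Lambda C)$ is the defect $p$ part of $H^*_{T'}(W)_\kappa$. The restriction
\[
H^*_{T'}(W)_\kappa\to\Lambda'\otimes H^*(W^{T'})_\kappa
\]
is a morphism of mixed Hodge structures. By the localization theorem, a nonzero homogeneous element of $\Lambda'$ kills its kernel and cokernel. Since $\Lambda'$ preserves both the defect and $a-b$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda\in\C^{d-1}=\mathrm{Spec}\,\Lambda$, let $N_\lambda$ be the complex $N$ with $c_i$ acting as $c_i(\mathcal V)+\lambda_i$. After choosing bases of the $C^p$, the complexes $N_\lambda\otimes_\Lambda C$ have fixed finite-dimensional terms, and their differentials are polynomial in $\lambda$.

Take $\lambda$ very general, so that every differential has its generic rank. Let $Q_p\in\N[u^{\pm1}]$ be the amount by which the rank of the $p$-th differential drops at $0$. Then
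\[
\dim H^p(N\otimes_\Lambda C)=\dim H^p(N_\lambda\otimes_\Lambda C)+Q_p+Q_{p-1}.
\]
The left side vanishes for large $p$, so $Q=\sum Q_pz^p$ is a polynomial.

Localized at a very general $\lambda$, the complex $C$ is split and has free cohomology. The module $N_\lambda$ is supported at $\lambda$, because Chern classes are nilpotent. Hence
\[
\sum_p\dim H^p(N_\lambda\otimes_\Lambda C)\,z^p=\Phi(Y)\cdot\sum_p\mathrm{rank}_\Lambda H^p(C)\,z^p.
\]
Since $H^*(BT,\C)$ is free over $\Lambda$, the last sum is $w_n(z)$ by Lemmas \ref{complex}(2) and \ref{fixed}. Lemma \ref{complex}(1) and Proposition \ref{comb} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), each condition implies the next. If $d\geq3$ and $n\geq4$, then $w_{n,1}>0$, so there are classes of defect $1$. Therefore $b^{\mathrm{wt}}(K_n(X);1)<b(K_n(X);1)$. For (2), set $u=z=1$ and apply Proposition \ref{comb}.
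\end{proof}

\begin{remark}\label{consequences}
Let $Y$ be a point, so that $g=d$ and $H^*(K_n(A))_\kappa\cong H^*(W)_\kappa$.
\begin{enumerate}
\item Comparing the special and generic fibers of $\Lambda'\otimes_\Lambda C$ shows that $\Phi_\kappa(W)\geq\Phi_\kappa(W^{T'})$ coefficientwise, for every subtorus $T'$.
\item Write $C$ as the sum of a contractible complex and a complex whose differentials vanish at $\lambda=0$. If $Q=0$, the latter differentials have generic rank $0$, so they are zero. By Lemma \ref{complex}(1), for \textit{every} $A\times Y$ of dimension $d$ the space $H^*_c(K_n(A\times Y))_\kappa$ then has, degree by degree, the Hodge numbers of $H^*_c(Y)\otimes H^*(W)_\kappa$. In particular $Q=0$ for all of them.
\end{enumerate}
\end{remark}

\section{Step 3}
We now prove Theorem \ref{second}. The exact computations rest on the following lemma.

\begin{lem}\label{leray}
Suppose that for all $k\leq n$ and $q\leq i$, the group $H^q(H_k)$ vanishes if $q$ is odd and has type $(q/2,q/2)$ if $q$ is even. Let $\kappa$ be primitive. Then $H^i(W)_\kappa$ has only Hodge types $(j,j)$, and $h^{j,j}$ is the dimension of the part of $U_{n,i-2j}(\HH)$ of homological degree $2j$.
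\end{lem}
\begin{proof}
The Leray spectral sequence of $W\to\Sigma(E)$ is one of mixed Hodge structures, compatibly with stratifications of the base \cite[Section 4]{Sa}. By \eqref{HC} and Lemma \ref{harrison}, the $\kappa$-eigenspace of $E_2^{p,q}$ is dual to the degree $q$ part of $U_{n,p}(\HH)$. The sheaf $\F_\HH$ becomes constant on each $G^\circ_\alpha$. So for $q\leq i$, Lemma \ref{vanish}(2) shows that this eigenspace is zero or of type $(q/2,q/2)$. A differential into or out of total degree $i$ connects two different rows with $q\leq i$, and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(3)]
The tautological bundles $\mathcal O^{[k]}$ define a homomorphism
\[
\HH\to\bigoplus_kH_*(B\GL_k,\Q)=\Q[x_0,x_1,\dots],
\]
where $x_j$ has size $1$ and degree $2j$. Since $\mathcal O^{[k]}$ has a trivial summand, the image lies in $R=\Q\oplus x_0\Q[x_0,x_1,\dots]$. By \cite{HJNTY}, the map $H^*(B\GL_{k-1})\to H^*(\Hilb^k(\C^g))$ is an isomorphism in degrees at most $2(g-k+1)$. Thus Lemma \ref{leray} applies, and the minimal models of $\HH$ and $R$ agree in sizes at most $n$ and degrees at most $2(g-n+1)$.

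The generator $x_0$ is a nonzerodivisor of $R$, so $U_{n,p}(R)=U_{n,p}(R/x_0R)$ for $n\geq2$. The augmentation ideal of $R/x_0R$ is $x_0\Q[x_1,x_2,\dots]_{>0}$, and its square is zero. So $R/x_0R$ is Koszul, with this ideal in $h$-degree $1$. Formula \eqref{koszul}, with $\LL^j$ recording degree $2j$, is then the identity defining $m_{n,p,j}$.
\end{proof}

For $k\leq4$, stratify $H_k$ by the Hilbert function of the local algebra. The strata $(1,2)$ and $(1,3)$ are Grassmannians. The curvilinear strata are iterated affine bundles over $\mathbb P^{d-1}$. The stratum $(1,2,1)$ is an affine bundle over a $\mathbb P^2$-bundle over $\mathrm{Gr}(2,d)$. Hence the hypothesis of Lemma \ref{leray} holds for $n=4$ and all $i$.

\begin{lem}\label{relations}
Let $d\geq3$, and write $U_{n,p}=U_{n,p}(\HH)$. Among the spaces with $n\leq4$ and $p\geq1$, only $U_{4,1}$ can be nonzero. The differential induces an injection $U_{4,1}\to\Sym^2U_{2,0}$. The Poincar\'e polynomial of $U_{4,1}$ is at most $v^4\,b(\mathrm{Gr}(2,d-1);v)$, coefficientwise.
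\end{lem}
\begin{proof}
For $k\leq3$, the Chern classes of $\mathcal O^{[k]}$ generate $H^*(H_k)$. This is clear for $H_2=\mathbb P^{d-1}$. The scheme $\Hilb^3(\C^d)$ is open in a vector bundle over the stack of cubic algebras, which is the quotient of the space of binary cubic forms by $\GL_2$ \cite{Mi}. So $H^*(B\GL_2)$ surjects onto the pure part of its cohomology, which is all of it.

Consequently, multiplication by the point class $x_0\in\HH_1$ is injective on $\HH_k$ for $k\leq3$. Thus there are no relations in size at most $3$, we have $U_{4,p}=0$ for $p\geq 2$, and
\[
U_{4,1}=\ker\big(x_0\HH_3\oplus\Sym^2U_{2,0}\to\HH_4\big)
\]
injects into $\Sym^2U_{2,0}$.

Since $\HH_2=\Q x_0^2\oplus U_{2,0}$, the kernel of $\HH_3\oplus\Sym^2\HH_2\to\HH_4$ is isomorphic to $U_{4,1}\oplus\HH_2$. Its dual is the cokernel of
\[
H^*(H_4)\to H^*(H_3)\oplus H^*(H_2\times H_2)^{S_2}=S/J\oplus S/J'.
\]
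Here $S=\Q[c_1,c_2]$ is the ring of symmetric polynomials in two Chern roots $\xi_1,\xi_2$, and $J,J'$ are the ideals of relations. The image contains the diagonal image of $S$, so the cokernel is a quotient of $S/(J+J')$.

Write $s_{a,b}$ for the Schur polynomials. The ideal $J'$ contains the power sums $s_d-s_{d-1,1}$ and $s_{d+1}-s_{d,1}$. To find an element of $J$, consider the variety of flags $Z_2\subset Z_3$ of punctual subschemes of lengths $2$ and $3$. It surjects onto $H_3$, so the pure ring $H^*(H_3)$ injects into its cohomology. It is the bundle of rank one quotients of $I_{Z_2}/\mathfrak mI_{Z_2}$ over $H_2$. This vector bundle has rank $d$ and total Chern class $(1+2\xi_1)/(1+\xi_1)$. Therefore
\[
\xi_1^d=0,\qquad \xi_2^d=\xi_1\xi_2^{d-1}+\dots+\xi_1^{d-1}\xi_2,
\]
and so $s_d-2s_{d-1,1}\in J$.

It follows that $J+J'$ contains $s_d$ and $s_{d-1,1}$. It contains $s_{d+1}$ too, because $c_1s_d=s_{d+1}+s_{d,1}$. By the Jacobi--Trudi and Pieri rules, $S/(J+J')$ is spanned by $s_0,\dots,s_{d-1}$ and the $s_{a,b}$ with $1\leq b\leq a\leq d-2$. The first family has the Poincar\'e polynomial of $\HH_2$. The second has Poincar\'e polynomial $v^4\,b(\mathrm{Gr}(2,d-1);v)$.
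\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(1)]
By Remark \ref{consequences}(2), it is enough to show $Q=0$ when $Y$ is a point. If $d\leq2$ or $n\leq3$, then $K_n(A)$ is smooth and projective. So $\Phi_\kappa$ does not involve $z$, and $Q=0$. The formula for $b(K_4(X);v)$ is also clear when $d\leq2$.

Let $d\geq3$ and $n=4$. By Lemmas \ref{leray} and \ref{relations}, the part of $H^*(W)_\kappa$ of positive defect is $U_{4,1}^\vee$. It has defect $1$ and dimension at most $\binom{d-1}2$. Counting incomparable pairs gives $w_{4,1}=\binom{d-1}2$. So Theorem \ref{main} forces $Q=0$ and equality in Lemma \ref{relations}.

Now let $Y$ be projective. By Remark \ref{consequences}(2), each of the $16^g-4^g$ primitive characters contributes
\[
(v^4+v^5)\,b(Y\times\mathrm{Gr}(2,d-1);v)
\]
to $b-b^{\mathrm{wt}}$. It remains to show that a character with $\kappa^2=1$ contributes nothing.

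The minimal model of $\HH$ gives an exact sequence of sheaves on $\Sigma(X)$,
\[
0\to\F_\HH\to\F^0\to\F^1\to0,
\]
where $\F^1$ is the constant sheaf $U_{4,1}^\vee$ on the small diagonal $A[4]\times Y$. The character $\kappa$ factors through the component group $A[2]$ of $G_{(2,2)}$. So the restriction
\[
H^*(G_{(2,2)}\times Y^2)^{S_2}_\kappa\to H^*(A[4]\times Y)_\kappa
\]
is onto. By Lemma \ref{relations}, so is $\Sym^2U_{2,0}^\vee\to U_{4,1}^\vee$. The summand $\alpha=(2,2)$ of \eqref{free} therefore shows that $H^*(\F^0)_\kappa\to H^*(\F^1)_\kappa$ is onto.

By \eqref{HC}, the $\kappa$-part of the second page of the Leray spectral sequence of $\rho$ thus has Poincar\'e polynomial $b(\F^0)_\kappa-b(\F^1)_\kappa$, where the internal degree of the sheaves is included. The sheaves $\F^0$ and $\F^1$ are summands of finite direct images of constant sheaves on smooth projective varieties. So these Poincar\'e polynomials are weight polynomials and can be computed stratum by stratum. On each stratum the three sheaves are local systems with finite monodromy, of type $(j,j)$ in internal degree $2j$. By additivity the difference equals $b^{\mathrm{wt}}(K_4(X);v)_\kappa$.

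At $v=1$ this is at most $\dim H^*(K_4(X))_\kappa$. So the spectral sequence degenerates on the $\kappa$-part, and $b=b^{\mathrm{wt}}$ there.
\end{proof}

\begin{remark}
For $d=3$, the strata above show that the classes called $[W_1],\dots,[W_4]$ in \cite{MS} are
\[
1,\qquad\LL+\LL^2,\qquad\LL^2+\LL^3+\LL^4,\qquad-\LL^2+\LL^3+\LL^4+2\LL^5+\LL^6,
\]
where $\LL$ is the class of the affine line. Inserting them in \cite[Theorem 3.4]{MS} and adding $4032(v^4+v^5)$ gives the Betti numbers in the introduction. Their alternating sum is $21504=4^5(1+2^2+4^2)$, as \eqref{shen} requires.
\end{remark}

The last proof uses an inclusion--exclusion idea of Belkale and Brosnan \cite{BB}. For related universality statements about graded ideals, see \cite{Er}.

\begin{proof}[Proof of Theorem \ref{second}(2)]
For $I\subset\{1,\dots,k\}\times\{1,\dots,l\}$, let $M_I$ be the projective variety of points $p_1,\dots,p_k$ and lines $\ell_1,\dots,\ell_l$ in $\mathbb P^2$ with $p_i\in\ell_j$ for $(i,j)\in I$. Let $M_I^\circ$ be the open subset where there are no other incidences.

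By Mn\"ev's universality theorem \cite[Th\'eor\`eme I.14]{La}, the realization space of some rank $3$ matroid is a $\mathrm{PGL}_3$-torsor over a nonempty open subset of the product of an elliptic curve and an affine space. Recording all lines through two distinct points identifies it with some $M_I^\circ$, of dimension $e$, say. A smooth compactification has $h^{e,e-1}\neq0$, and the boundary has no cohomology of this type. So the Hodge--Deligne polynomial of $M_I^\circ$ has a term of type $(e,e-1)$. By inclusion--exclusion over the sets containing $I$, and after replacing $I$ by one of them, $\Phi(M_I)$ involves $u$.

Let $V=\C^3$. Grade the polynomial ring $\Sym(V)[y_1,\dots,y_k,y'_1,\dots,y'_l]$ by $\N^{1+k+l}$, with one degree for $V$ and one for each other variable. Consider the Hilbert function with
\begin{itemize}
\item value $1$ in the degrees of $1$, $y_i$, $y'_j$, and of $y_iy'_j$ for $(i,j)\in I$;
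\item values $3$, $2$, $1$, $1$ in the degrees of $V$, $y_iV$, $y'_jV$, and of $y_iy'_jV$ for $(i,j)\in I$;
\item value $0$ in all other degrees.
\end{itemize}
A graded quotient with this Hilbert function is given by one-dimensional subspaces $p_i\subset V$ and two-dimensional subspaces $\ell_j\subset V$ such that $\dim(p_i+\ell_j)=2$ for $(i,j)\in I$. These quotients are therefore parametrized by $M_I$.

We may adjoin variables, each with its own degree, and give the Hilbert function the value $1$ on the first few powers of one of them. This does not change the parameter space. So we can arrange that there are $g-1$ variables and that the total length is $n$, for any large enough $g$ and $n$.

The grading defines a subtorus $T'\subset T$. Consider the open and closed subset of $W^{T'}$ where the graded pieces have the lengths above. The piece of degree $0$ has length $1$, so each such subscheme lies in $\{x\}\times\C^{g-1}$ for one point $x\in E[n]$. The subset is thus $E[n]\times M_I$, and it contributes $\Phi(M_I)$ to $\Phi_\kappa(W^{T'})$. By Remark \ref{consequences}(1), the polynomial $\Phi_\kappa(K_n(A))$ involves $u$. Since $w_n(z)$ does not, $Q\neq0$.
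\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} L. Avramov, \textit{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998.
\bibitem{BD} A. Beilinson and V. Drinfeld, \textit{Chiral algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.
\bibitem{BB} P. Belkale and P. Brosnan, \textit{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. 116 (2003).
\bibitem{De} P. Deligne, \textit{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{Er} D. Erman, \textit{Murphy's law for Hilbert function strata in the Hilbert scheme of points}, Math. Res. Lett. 19 (2012).
\bibitem{FW} M. Franz and A. Weber, \textit{Weights in cohomology and the Eilenberg--Moore spectral sequence}, Ann. Inst. Fourier 55 (2005).
\bibitem{Fr} R. Fr\"oberg, \textit{Koszul algebras}, in: Advances in commutative ring theory, Dekker, 1999.
\bibitem{GS} L. G\"ottsche and W. Soergel, \textit{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993).
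\bibitem{GLMRS} M. Graffeo, P. Lella, S. Monavari, A. Ricolfi and A. Sammartano, \textit{The geometry of double nested Hilbert schemes of points on curves}, arXiv:2310.09230.
\bibitem{Gul1} M. Gulbrandsen, \textit{Computing the Euler characteristic of generalized Kummer varieties}, Ark. Mat. 45 (2007).
\bibitem{Gul2} M. Gulbrandsen, \textit{Donaldson--Thomas invariants for complexes on abelian threefolds}, Math. Z. 273 (2013).
\bibitem{GR} M. Gulbrandsen and A. Ricolfi, \textit{The Euler characteristic of the generalized Kummer scheme of an Abelian threefold}, arXiv:1506.01229.
\bibitem{Hi} T. Hibi, \textit{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987).
\bibitem{HJNTY} M. Hoyois, J. Jelisiejew, D. Nardin, B. Totaro and M. Yakerson, \textit{The Hilbert scheme of infinite affine space and algebraic K-theory}, arXiv:2002.11439.
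\bibitem{JKMRS} S. Jindal, A. Kaushik, S. Monavari, A. Ricolfi and S. Schlegel Mejia, \textit{Purity and Quot schemes on surfaces}, arXiv:2611.37716.
\bibitem{La} L. Lafforgue, \textit{Chirurgie des grassmanniennes}, CRM Monogr. Ser. 19, Amer. Math. Soc., 2003.
\bibitem{Mi} R. Miranda, \textit{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).
\bibitem{MS} A. Morrison and J. Shen, \textit{Motivic classes of generalized Kummer schemes via relative power structures}, arXiv:1505.02989.
\bibitem{OS} G. Oberdieck and J. Shen, \textit{Reduced Donaldson--Thomas invariants and the ring of dual numbers}, arXiv:1612.03102.
\bibitem{Pu} V. Puppe, \textit{Cohomology of fixed point sets and deformation of algebras}, Manuscripta Math. 23 (1978).
\bibitem{Sa} M. Saito, \textit{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem{Sh} J. Shen, \textit{The Euler characteristics of generalized Kummer schemes}, arXiv:1502.03973.
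\end{thebibliography}
\end{document}
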